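\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3cm,top=3cm,right=3cm]{geometry}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cp}{\operatorname{cap}_p}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\W}{\mathcal W}
\newcommand{\Om}{\Omega}
\newcommand{\dom}{d_{\Omega}}

\begin{document}

\title{Quasiadditivity of variational capacity via subadditivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Lehrb\"ack and Shanmugalingam that
characterizes the quasiadditivity of variational capacity by a Maz'ya type
condition. The proof uses only the Poincar\'e inequality, cutoff functions and
the finite subadditivity of capacity. It also applies when $p=1$ and in
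noncomplete metric spaces.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Om$ be an open set in $\R^n$ or in a metric measure space. The variational
capacity $\cp(E,\Om)$ of a set $E\subset\Om$ is the infimum of the $p$-energies
of the functions that equal $1$ on $E$ and $0$ outside $\Om$. Taking maxima of
such functions shows that capacity is subadditive. An estimate in the opposite
direction can be expected only for special families of sets. The capacity is
called \emph{quasiadditive} with respect to a Whitney cover $\{B_i\}$ of $\Om$ if
\[
  \sum_i \cp(E\cap B_i,\Om)\le C\cp(E,\Om)\qquad\text{for all } E\subset\Om .
\]

After work of Landkof and Adams on annular decompositions, Aikawa
\cite{A,A2} proved such inequalities for Riesz capacities and for the Green
energy; see also \cite{AE}. Lehrb\"ack and Shanmugalingam
\cite[Theorem~3.3]{LS} showed that quasiadditivity of the variational capacity,
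together with a natural estimate for the capacity of each Whitney ball, is
equivalent to a Maz'ya type condition, and hence to Hardy's inequality. They
also showed that both conditions need only be tested on unions of Whitney
balls. Their setting is a complete metric space with a doubling measure and a
$(1,p)$-Poincar\'e inequality, $1<p<\infty$.

The difficulty lies in passing from unions of balls to an arbitrary set $E$: a
test function $u$ for $E$ can be large on average in a ball without being large
at every point of it. The earlier proofs therefore replace $u$ by a better
function. In \cite{LS} this is the capacitary potential, for which one needs an
existence theorem and the weak Harnack inequality for superminimizers. For
fractional capacities in $\R^n$, Dyda and V\"ah\"akangas \cite{DV} and Luiro and
V\"ah\"akangas \cite{LV} use the local maximal function of $u$ and its Sobolev
regularity; see \cite[Theorem~10.52]{KLV} for a first order Euclidean result.
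Developing these ideas, Ihnatsyeva, Lehrb\"ack and V\"ah\"akangas \cite{ILV}
found a proof in metric spaces that avoids potential theory, and that also
covers weighted Hardy--Sobolev inequalities, which we do not consider. They
replace $u$ by a discrete convolution, built from a partition of unity, and
bound its upper gradient by a maximal function. This step uses a
$(1,s)$-Poincar\'e inequality with $s<p$, which in the setting of \cite{LS} is
supplied by the Keith--Zhong theorem \cite{KZ}. Quasiadditivity for general sets
is then reached by way of Hardy's inequality.

The purpose of this note is to show that $u$ need not be replaced at all. Let
$D_i$ be the part of $B_i$ where $u$ differs by at least $1/3$ from its mean
over $2B_i$. By the Poincar\'e inequality, the sum of the capacities of the sets
$D_i$ is controlled by the energy of $u$. By the triangle inequality, for
every $i$
\begin{equation}\label{eq:alt}
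  E\cap B_i\subset D_i\qquad\text{or}\qquad B_i\subset\{u\ge 1/3\}\cup D_i .
\end{equation}
Subadditivity of capacity now completes the proof. This one argument gives both
of the nontrivial implications in the theorem. It needs no potentials, maximal
functions or partitions of unity, and neither the Keith--Zhong theorem nor
Hardy's inequality. As a by-product, the assumptions of completeness and $p>1$
can be dropped, and so can the restriction on the Whitney parameter that comes
from the weak Harnack inequality in \cite{LS}.

Several ingredients are not new. The division of the balls into two classes
follows \cite{A,LS}, and the measure estimate for $D_i$ is as in the proof of
\cite[Proposition~3.2]{LS}. The capacity estimate for a single $D_i$ is the
cutoff computation behind Maz'ya's capacitary Poincar\'e inequality
(\cite[Chapter~10]{M}, \cite[Proposition~3.2]{B}); the same products of a cutoff
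and $u$ minus its mean occur in the estimates for discrete convolutions in
\cite{AK,ILV}. What appears to be new is the use of the sets $D_i$ for
\emph{both} classes of balls, through the second inclusion in \eqref{eq:alt}.

Section~\ref{sect:prelim} fixes the definitions and lists the standard facts
that we use. The theorem is proved in Section~\ref{sect:main}, and in
Section~\ref{sect:hardy} we recall how the statement about Hardy's inequality
follows from it.

The letter $C$ stands for a positive constant that may change from line to line,
and $F\approx G$ means that $C^{-1}F\le G\le CF$.

\section{Preliminaries}\label{sect:prelim}

\subsection{Doubling metric spaces}

Throughout, $1\le p<\infty$ and $X=(X,d,\mu)$ is a metric space with a
\emph{doubling} Borel measure:
\[
  0<\mu(2B)\le C\mu(B)<\infty
\]
for all open balls $B=B(x,r)$, where $tB=B(x,tr)$. We do not assume that $X$ is
complete. The mean value of a function $u$ over $B$ is denoted by $u_B$.

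\subsection{Sobolev-type spaces and capacity}

A Borel function $g\ge0$ is an \emph{upper gradient} of $u$ if
$|u(x)-u(y)|\le\int_\gamma g\,ds$ for every nonconstant rectifiable curve
$\gamma$ with endpoints $x$ and $y$, the left-hand side being read as $\infty$
if $u(x)$ or $u(y)$ is infinite. The Newtonian space $N^{1,p}(X)$ consists of the
everywhere defined functions $u\in L^p(X)$ that have an upper gradient in
$L^p(X)$. Each such $u$ has a \emph{minimal $p$-weak upper gradient} $g_u$, and
$\int_X g_u^p\,d\mu$ is the infimum of $\int_X g^p\,d\mu$ over all upper
gradients $g$ of $u$. Moreover, $g_u=0$ a.e.\ on each level set of $u$.

We use the usual lattice, chain and product rules. Let $u,v\in N^{1,p}(X)$ and
$a\in\R$, let $\psi\colon\R\to\R$ be $L$-Lipschitz with $\psi(0)=0$, and let
$\eta\colon X\to[0,1]$ be $L$-Lipschitz and vanish outside a ball $B$. Then
$\max\{u,v\}$, $\psi\circ u$ and the product $\eta(u-a)$ belong to $N^{1,p}(X)$,
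and a.e.
\begin{equation}\label{eq:rules}
  g_{\max\{u,v\}}\le\max\{g_u,g_v\},\qquad
  g_{\psi\circ u}\le Lg_u,\qquad
  g_{\eta(u-a)}\le (g_u+L|u-a|)\chi_B .
\end{equation}
These facts can be found in \cite[Chapters~1 and~2]{BB}.

We assume that $X$ supports a \emph{$(1,p)$-Poincar\'e inequality} with dilation
constant $\lambda\ge1$, that is,
\[
  \frac1{\mu(B)}\int_B|u-u_B|\,d\mu
  \le Cr\bigg(\frac1{\mu(\lambda B)}\int_{\lambda B}g^p\,d\mu\bigg)^{1/p}
\]
for all balls $B=B(x,r)$, all functions $u$ integrable on balls, and all upper
gradients $g$ of $u$. As $\mu$ is doubling, this implies the standard
$(p,p)$-Poincar\'e inequality
\begin{equation}\label{eq:pp}
  \int_B|u-u_B|^p\,d\mu\le Cr^p\int_{5\lambda B}g_u^p\,d\mu,
  \qquad u\in N^{1,p}(X);
\end{equation}
see \cite[Theorem~5.1]{HaK} or \cite[Chapter~4]{BB}.

Fix an open set $\emptyset\ne\Om\subsetneq X$, and let $N_0^{1,p}(\Om)$ be the
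set of those $u\in N^{1,p}(X)$ that vanish on $X\setminus\Om$. A \emph{test
function} for $E\subset\Om$ is a function $u\in N^{1,p}_0(\Om)$ with
$0\le u\le1$ and $u=1$ on $E$. The \emph{variational capacity} of $E$ is
\[
  \cp(E,\Om)=\inf\bigg\{\int_X g_u^p\,d\mu:
  u\text{ is a test function for }E\bigg\},
\]
where $\inf\emptyset=\infty$. It is monotone in $E$, and it is finitely
subadditive by the first rule in \eqref{eq:rules}. The second rule, applied to
the test function $\min\{|v|/t,1\}$, gives
\begin{equation}\label{eq:weak}
  \cp(\{|v|\ge t\},\Om)\le t^{-p}\int_X g_v^p\,d\mu,
  \qquad v\in N_0^{1,p}(\Om),\ t>0 .
\end{equation}

\subsection{Whitney covers}

Write $\dom(x)=\dist(x,X\setminus\Om)$. A \emph{Whitney cover} $\W_c(\Om)$ is a
finite or countable family of balls $B_i=B(x_i,r_i)$, with $x_i\in\Om$ and
$r_i=c\,\dom(x_i)$, such that $1\le\sum_i\chi_{B_i}\le N$ in $\Om$ for some
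$N<\infty$. We fix any such cover with
\[
  0<c\le(30\lambda)^{-1}.
\]
From now on, constants denoted by $C$ or implicit in $\approx$ depend only on
$p$, $c$, $N$ and the constants in the doubling and Poincar\'e conditions. The
next lemma is well known.

\begin{lemma}\label{lem:overlap}
We have $\dom\approx r_i$ on $10\lambda B_i$, and
$\sum_i\chi_{10\lambda B_i}\le C\chi_\Om$.
\end{lemma}

\begin{proof}
If $x\in10\lambda B_i$, then $d(x,x_i)<\frac13\dom(x_i)$, and so
$\frac23\dom(x_i)\le\dom(x)\le\frac43\dom(x_i)$. This proves the first claim and
shows that $x\in\Om$. It also shows that the ball $B=B(x,\dom(x))$ satisfies
$B_i\subset B\subset(2/c)B_i$, whence $\mu(B)\le C\mu(B_i)$. The measures of the
Whitney balls contained in $B$ add up to at most $N\mu(B)$, so
$x\in10\lambda B_i$ for at most $CN$ indices $i$.
\end{proof}

Let $\eta_i(x)=\min\{1,(2-d(x,x_i)/r_i)_+\}$. This function is
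$1/r_i$-Lipschitz, equals $1$ on $B_i$, and vanishes outside $2B_i\subset\Om$.
Hence $\cp(B_i,\Om)\le r_i^{-p}\mu(2B_i)$, and the upper bound in the
\emph{capacity estimate}
\begin{equation}\label{eq:est}
  c_1r_i^{-p}\mu(B_i)\le\cp(B_i,\Om)\le c_2r_i^{-p}\mu(B_i)
  \qquad\text{for all } i
\end{equation}
always holds. The lower bound, with some $c_1>0$, is a condition on $\Om$.

Finally, we abbreviate
\[
  \sigma(E)=\int_E\dom^{-p}\,d\mu,\qquad E\subset\Om .
\]
For nonmeasurable $E$ this means the infimum over measurable supersets, so that
$\sigma$ is an outer measure. If $U=\bigcup_{i\in I}B_i$ is any union of Whitney
balls, then bounded overlap and Lemma~\ref{lem:overlap} give
\begin{equation}\label{eq:sigma}
  \sigma(U)\approx\sum_{i\in I}\sigma(B_i)
  \approx\sum_{i\in I}r_i^{-p}\mu(B_i).
\end{equation}

\section{Characterizations of quasiadditivity}

\subsection{The main characterization}\label{sect:main}

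We first estimate the sets on which a function is far from its local means.

\begin{lemma}\label{lem:D}
Let $u\in N^{1,p}(X)$ and
$D_i=\{x\in B_i:|u(x)-u_{2B_i}|\ge1/3\}$. Then
\[
  \sum_i\big(\sigma(D_i)+\cp(D_i,\Om)\big)\le C\int_X g_u^p\,d\mu .
\]
\end{lemma}

\begin{proof}
Since $\dom\approx r_i$ on $B_i$, Chebyshev's inequality gives
\[
  \sigma(D_i)\le Cr_i^{-p}\int_{2B_i}|u-u_{2B_i}|^p\,d\mu .
\]
The function $\eta_i(u-u_{2B_i})\in N_0^{1,p}(\Om)$ has absolute value at least
$1/3$ on $D_i$, so \eqref{eq:weak} and the product rule in \eqref{eq:rules} give
\[
  \cp(D_i,\Om)\le3^p\int_{2B_i}\big(g_u+r_i^{-1}|u-u_{2B_i}|\big)^p\,d\mu .
\]
By \eqref{eq:pp}, both right-hand sides are at most
$C\int_{10\lambda B_i}g_u^p\,d\mu$. Now sum over $i$ and use
Lemma~\ref{lem:overlap}.
\end{proof}

This allows us to pass from unions of balls to arbitrary sets, for $\sigma$ and
for the capacity at the same time.

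\begin{proposition}\label{prop:main}
Let $\Phi$ be either $\sigma$ or $\cp(\cdot,\Om)$. Assume that, for some $A>0$,
\begin{equation}\label{eq:hyp}
  \sum_{i\in J}\Phi(B_i)\le A\cp\Big(\bigcup_{i\in J}B_i,\Om\Big)
\end{equation}
for every finite set $J$ of indices. Then, for every $E\subset\Om$,
\[
  \sum_i\Phi(E\cap B_i)\le C(1+A)\cp(E,\Om).
\]
\end{proposition}

\begin{proof}
We may assume that $\cp(E,\Om)<\infty$. Let $u$ be any test function for $E$,
let $D_i$ be as in Lemma~\ref{lem:D}, and put
$I=\{i:E\cap B_i\not\subset D_i\}$. By that lemma,
\begin{equation}\label{eq:first}
  \sum_{i\notin I}\Phi(E\cap B_i)\le\sum_i\Phi(D_i)\le C\int_X g_u^p\,d\mu .
\end{equation}

If $i\in I$, then $u$ takes the value $1$ somewhere in $B_i\setminus D_i$. Any
two values of $u$ on this set differ by less than $2/3$, and therefore
$B_i\subset\{u\ge1/3\}\cup D_i$. For finite $J\subset I$, subadditivity,
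\eqref{eq:weak} and Lemma~\ref{lem:D} now yield
\[
  \cp\Big(\bigcup_{i\in J}B_i,\Om\Big)
  \le\cp(\{u\ge1/3\},\Om)+\sum_{i\in J}\cp(D_i,\Om)
  \le C\int_X g_u^p\,d\mu .
\]
Inserting this in \eqref{eq:hyp} and letting $J$ increase to $I$, we obtain
\begin{equation}\label{eq:second}
  \sum_{i\in I}\Phi(E\cap B_i)\le\sum_{i\in I}\Phi(B_i)
  \le CA\int_X g_u^p\,d\mu .
\end{equation}
Add \eqref{eq:first} and \eqref{eq:second}, and take the infimum over $u$.
\end{proof}

We can now prove \cite[Theorem~3.3]{LS} under our weaker standing assumptions.

\begin{thm}\label{thm:all}
Let $1\le p<\infty$, and let $X$ be a metric space with a doubling measure
supporting a $(1,p)$-Poincar\'e inequality with dilation constant $\lambda$. Let
$\W_c(\Om)=\{B_i\}$ be a Whitney cover of an open set
$\emptyset\ne\Om\subsetneq X$, with $0<c\le(30\lambda)^{-1}$. The following
statements, each of which asserts the existence of a constant $K>0$, are
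quantitatively equivalent.
\begin{enumerate}
\item[(a)] For every $E\subset\Om$,
\[
  \int_E\dom^{-p}\,d\mu\le K\cp(E,\Om).
\]
\item[(b)] For every union $U=\bigcup_{i\in I}B_i$ of Whitney balls,
\[
  \int_U\dom^{-p}\,d\mu\le K\cp(U,\Om).
\]
\item[(c)] Estimate \eqref{eq:est} holds and, for every $E\subset\Om$,
\[
  \sum_i\cp(E\cap B_i,\Om)\le K\cp(E,\Om).
\]
\item[(d)] Estimate \eqref{eq:est} holds and, for every union
$U=\bigcup_{i\in I}B_i$ of Whitney balls,
\[
  \sum_{i\in I}\cp(B_i,\Om)\le K\cp(U,\Om).
\]
\end{enumerate}
\end{thm}

\begin{proof}
The choice $E=U$ gives (a)$\Rightarrow$(b) and (c)$\Rightarrow$(d).
Proposition~\ref{prop:main} with $\Phi=\cp(\cdot,\Om)$ gives
(d)$\Rightarrow$(c). If (b) holds, then by \eqref{eq:sigma} the proposition
applies with $\Phi=\sigma$, and (a) follows because
$\sigma(E)\le\sum_i\sigma(E\cap B_i)$.

It remains to compare (b) and (d). Applied to a single ball, (b) gives the lower
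bound in \eqref{eq:est}, so \eqref{eq:est} holds under either condition. By
\eqref{eq:est} and \eqref{eq:sigma}, the left-hand sides in (b) and (d) are then
comparable, and hence (b)$\Leftrightarrow$(d).
\end{proof}

\subsection{The connection with Hardy's inequality}\label{sect:hardy}

The set $\Om$ \emph{admits a $p$-Hardy inequality} if, for some $H>0$,
\[
  \int_\Om|u|^p\dom^{-p}\,d\mu\le H\int_\Om g_u^p\,d\mu
  \qquad\text{for all } u\in N_0^{1,p}(\Om).
\]
This is known to be equivalent to condition (a); see \cite[\S2.3]{M} and
\cite[Theorem~4.1]{KoSh}. We repeat Maz'ya's truncation argument to show that
\cite[Corollary~3.5]{LS} also holds in the present generality.

\begin{coro}
In the setting of Theorem~\ref{thm:all}, $\Om$ admits a $p$-Hardy inequality if
and only if \eqref{eq:est} holds and $\cp(\cdot,\Om)$ is quasiadditive with
respect to $\W_c(\Om)$.
\end{coro}

\begin{proof}
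By Theorem~\ref{thm:all}, the second statement is equivalent to (a). Hardy's
inequality, applied to test functions, gives (a). Conversely, assume (a) and let
$u\in N^{1,p}_0(\Om)$. For $k\in\Z$, estimate \eqref{eq:weak} with $t=2^{k-1}$
and $v=\min\{(|u|-t)_+,t\}$ yields
\[
  \sigma(\{|u|\ge2^k\})\le K\cp(\{|u|\ge2^k\},\Om)
  \le K2^{-(k-1)p}\int_{\{2^{k-1}<|u|<2^k\}}g_u^p\,d\mu .
\]
Consequently,
\[
  \int_\Om|u|^p\dom^{-p}\,d\mu
  \le\sum_{k\in\Z}2^{(k+1)p}\sigma(\{|u|\ge2^k\})
  \le4^pK\int_\Om g_u^p\,d\mu .\qedhere
\]
\end{proof}

\end{document}
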